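% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification=1200
\NoRunningHeads
\TagsOnRight

\define\R{{\Bbb R}}
\define\C{{\Bbb C}}
\define\Z{{\Bbb Z}}
\define\E{{\Bbb E}}
\define\Om{\Omega}
\define\al{\alpha}
\define\be{\beta}
\define\ga{\gamma}
\define\Ga{\Gamma}
\define\de{\delta}
\define\la{\lambda}
\define\ep{\varepsilon}
\define\Pz{P_{zz'}}
\define\PPz{{\Cal P}_{zz'}}
\define\wtR{\widetilde R}
\define\whQ{\widehat Q}
\define\bp{{\bold p}}
\define\tht{\thetag}
\define\sh{\operatorname{sh}}
\define\Res{\operatorname{Res}}
\define\Cov{\operatorname{Cov}}
\define\Var{\operatorname{Var}}
\define\const{\operatorname{const}}

\topmatter
\title A short derivation of the tail process\\
for the $z$--measures on the Thoma simplex
\endtitle

\abstract
Borodin and Olshanski showed that, under the measures $\Pz$, the small
Thoma parameters are asymptotically described by a stationary fermion
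process with the $\sin/\sh$ or $\sh/\sh$ kernel. Their proof depends on
expressing all the correlation functions through multivariate
Lauricella functions.

We prove this theorem directly from the definition of $\Pz$, for all
admissible parameters and for both the original and the lifted
process. The tools are the Giambelli formula, classical facts about the
confluent hypergeometric function, and Cauchy's theorem in one
variable. The law of large numbers for the Thoma parameters follows as
well.
\endabstract

\toc
\widestnumber\head{1}
\head {} Introduction \endhead
\head 1. Lifting and a determinantal identity \endhead
\head 2. The Whittaker kernel \endhead
\head 3. Asymptotics at the origin \endhead
\head 4. The tail process \endhead
\head 5. The law of large numbers \endhead
\head 6. Comparison with earlier proofs \endhead
\head {} References \endhead
\endtoc
\endtopmatter

\document

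The subject of this note is Theorem 3.2 of Borodin and Olshanski
\cite{BO1}, the third paper of a series begun in \cite{O} and \cite{B}.
We give a short proof which takes from that series only the measures
themselves.

Let $z,z'$ belong either to the principal series ($z'=\bar z$,
$z\notin\Z$) or to the complementary series ($m<z,z'<m+1$ for some
$m\in\Z$). In both cases $t=zz'$ is positive, $z+z'$ is real, and
$|\Re(z-z')|<1$. Such a pair determines a probability measure $\Pz$ on
the Thoma simplex
$$
\Om=\Big\{\al_1\ge\al_2\ge\dots\ge0,\quad\be_1\ge\be_2\ge\dots\ge0,
\quad\sum(\al_j+\be_j)\le1\Big\}.
$$
The nonzero $\al_j$ form a point process $\PPz^+$ on $(0,1]$. Its {\it
lifting\/} is obtained by multiplying all the points by one independent
gamma variable with parameter $t$. The theorem says that either
process, rescaled to unit density, looks near the origin like the
stationary fermion (that is, determinantal) process with the kernel
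$$
\frac{\sh\big((z-z')B(\xi-\eta)\big)}{(z-z')\sh B(\xi-\eta)}\,,
$$
where $B>0$ is an explicit constant.

In \cite{BO1} this is deduced from Theorems 4.1.1 and 4.3.1 of \cite{B},
which come at the end of a long computation. The lifted process is
determinantal, with the Whittaker kernel, and simpler derivations of
that fact were found later \cite{BO2, BOS}. The process $\PPz^+$ itself
is the harder case. For it we know of no earlier proof other than the
one through Lauricella functions.

We start from the observation of Borodin, Olshanski and Strahov
\cite{BOS} that averaging over the lifted measure preserves the
Giambelli formula. In section 1 we turn it into a formula for moments by
conjugating one matrix. In section 2 Cauchy's theorem solves the
resulting moment problem. In section 3 we find the limit of the kernel
at the origin along complex rays, and a Hankel integral then transfers
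the limit to $\PPz^+$. Section 4 contains the theorem, and section 5 the
law of large numbers of \cite{BO1}. In section 6 we say which ideas are
borrowed and which steps have been removed.

\subhead 1. Lifting and a determinantal identity \endsubhead
Let $\ga$ be independent of $(\al,\be)$ and have density
$s^{t-1}e^{-s}/\Ga(t)$, $s>0$. Consider the random signed measure
$$
\mu=\sum_{\al_j>0}\de_{\ga\al_j}-\sum_{\be_j>0}\de_{-\ga\be_j}
$$
on $\R^*=\R\setminus\{0\}$. Its restriction to $\R_+=(0,+\infty)$ is
the lifted process. We regard symmetric functions as random variables
by specializing the power sums:
$$
\bp_1=\ga,\qquad \bp_k=\int x^k\mu(dx),\quad k\ge2.
$$
For $p,q\ge0$ set
$$
m_{p,q}=\frac{t\,(z+1)_p(z'+1)_p(1-z)_q(1-z')_q}{p!\,q!\,(p+q+1)}\,,
$$
and write Young diagrams in Frobenius notation,
$\la=(p_1,\dots,p_d\,|\,q_1,\dots,q_d)$. The measure $\Pz$ is defined by
the condition that each Schur function $s_\la$, specialized with 1 in
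place of $\ga$, has mean $\det[m_{p_i,q_j}]/(t)_{|\la|}$; see \cite{O}
or the introduction of \cite{B}. Since $\E\ga^k=(t)_k$, this says that
$$
\E s_\la=\det[m_{p_i,q_j}]_{i,j=1}^d. \tag1.1
$$

All series in this section are formal, and $\E$ acts on their
coefficients. Set
$$
\gather
H(u)=\exp\sum_{k\ge1}\frac{\bp_k}{ku^k}\,,\qquad
G(u)=-\frac{H'(u)}{H(u)}=\sum_{k\ge1}\frac{\bp_k}{u^{k+1}}\,,\\
S(u,v)=\sum_{p,q\ge0}\frac{(-1)^qs_{(p|q)}}{u^{p+1}v^{q+1}}\,.
\endgather
$$
We use the Giambelli formula and the generating series of the hook Schur
functions (\cite{M}, I.3, Examples 9 and 14):
$$
s_\la=\det[s_{(p_i|q_j)}]_{i,j=1}^d\,,\qquad
\frac{H(u)}{H(v)}=1+(v-u)S(u,v). \tag1.2
$$
The second identity implies $S(u,u)=G(u)$. Finally, put
$$
\Phi(a,b;x)=\sum_{k\ge0}\frac{(a)_k(b)_k}{k!}\,(-x)^{-k} \tag1.3
$$
and
$$
\alignat2
f_0(u)&=\Phi(z,z';-u),&\qquad f_1(u)&=u^{-1}\Phi(1+z,1+z';-u),\\
g_0(v)&=\Phi(-z,-z';v),&\qquad g_1(v)&=v^{-1}\Phi(1-z,1-z';v).
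\endalignat
$$

\proclaim{Proposition 1.1 {\rm(cf. \cite{BOS}, section 5)}} The series
$N(u,v)=\E\big(H(u)/H(v)\big)$ equals
$$
f_0(u)g_0(v)-t\,f_1(u)g_1(v).
$$
\endproclaim

\demo{Proof} Both constant terms are 1. By \tht{1.1} and \tht{1.2}, for
$(p,q)\ne(0,0)$ the coefficient of $u^{-p}(-v)^{-q}$ in $N$ is
$m_{p-1,q}+m_{p,q-1}$, where a term with an index $-1$ is omitted. This
is $(z)_p(z')_p/p!$ for $q=0$ and $(-z)_q(-z')_q/q!$ for $p=0$, as
required. For $p,q\ge1$, cancel the factor
$t(1+z)_{p-1}(1+z')_{p-1}(1-z)_{q-1}(1-z')_{q-1}/(p!\,q!)$ from the two
coefficients. What remains is the identity
$$
\frac{p(q-z)(q-z')+q(p+z)(p+z')}{p+q}=t+pq. \qed
$$
\enddemo

Fix $n\ge1$. Let $c_{ij}=1/(u_j-u_i)$ for $i\ne j$, let $c_{ii}=0$, and
set
$$
M=[S(u_i,u_j)+c_{ij}]_{i,j=1}^n\,,\qquad D=\prod_{i\ne j}(u_j-u_i).
$$
The factor $D$ clears the denominators in every term of $\det M$. By
\tht{1.2},
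$$
(\E M)_{ij}=\frac{N(u_i,u_j)}{u_j-u_i}\quad(i\ne j),\qquad
(\E M)_{ii}=\partial_vN(u_i,v)\big|_{v=u_i}\,. \tag1.4
$$
Let $\Res$ denote the coefficient of $(u_1\cdots u_n)^{-1}$.

\proclaim{Proposition 1.2} For any polynomial $P$ divisible by
$(u_1\cdots u_n)^2$,
$$
\E\int PD\,d\mu^{\otimes n}=\Res\,(PD\det\E M).
$$
\endproclaim

\demo{Proof} By \tht{1.1}, \tht{1.2} and skew symmetry,
$\E\det[s_{(p_i|q_j)}]=\det[\E s_{(p_i|q_j)}]$ for arbitrary indices
$p_i,q_j\ge0$. Up to sign, these determinants are the coefficients of
the minors of $[S(u_i,v_j)]$. So $\E$ commutes with all these minors,
and this remains true when we put $v_j=u_j$. Now $\det M$ is a linear
combination of the minors of $[S(u_i,u_j)]$ with nonrandom coefficients.
Hence $\E\det M=\det\E M$.

On the other hand, $M_{ij}=c_{ij}H(u_i)/H(u_j)$ for $i\ne j$, and
$M_{ii}=G(u_i)$. Conjugation by the diagonal matrix with entries
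$H(u_i)$ removes $H$, and we obtain
$$
\E\det[\de_{ij}G(u_i)+c_{ij}]=\det\E M. \tag1.5
$$
Multiply by $PD$ and expand the left determinant. A permutation that
moves an index $i$ gives a term polynomial in $u_i$, which is killed by
$\Res$. The identity permutation gives
$\Res\,(PD\prod G(u_i))=\int PD\,d\mu^{\otimes n}$. \qed
\enddemo

For later use, note that \tht{1.5} with $n=2$ reads
$$
(u-v)^2\Cov(G(u),G(v))=N(u,v)N(v,u)-1. \tag1.6
$$

\subhead 2. The Whittaker kernel \endsubhead
{}From now on $\Phi(a,b;x)$ denotes the function $x^aU(a,a-b+1,x)$, where
$U$ is Tricomi's confluent hypergeometric function. It is entire in
$a,b$ and $\ln x$. We need three classical facts (\cite{N}, 13.7.3,
13.2.42, 13.2.39). First, \tht{1.3} is its asymptotic expansion as
$x\to\infty$, uniformly for $|\arg x|\le3\pi/2-\ep$. Second, for
$a-b\notin\Z$,
$$
\Phi(a,b;x)=\frac{\Ga(b-a)}{\Ga(b)}\,x^a\,{}_1F_1(a;a-b+1;x)
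+(a\leftrightarrow b). \tag2.1
$$
In particular, $\Phi$ grows at most like a power of $1/|x|$ as $x\to0$
with bounded argument; the maximum principle in $b$ extends this to
$a=b$. Third, ${}_1F_1(a;c;-x)=e^{-x}{}_1F_1(c-a;c;x)$.

With principal branches, $f_0,f_1$ become holomorphic functions off
$[0,+\infty)$, and $g_0,g_1$ off $(-\infty,0]$. Proposition 1.1 then
defines $N(u,v)$ as a function. Define the {\it jump\/} of a function
$\phi$ by
$$
[\phi](x)=\frac{\phi(x-i0)-\phi(x+i0)}{2\pi i}\,,\qquad x\in\R^*.
$$
The jump of $(-u)^a$ at $x>0$ is $x^a/(\Ga(a)\Ga(1-a))$. So the second
and third facts show that the jump of $\Phi(a,b;-u)$ at $x>0$ is
$$
\frac{x^{a+b-1}e^{-x}}{\Ga(a)\Ga(b)}\,\Phi(1-a,1-b;x); \tag2.2
$$
by continuity this holds also for $a=b$. Thus, on $\R_+$,
$$
[f_0]=hg_1,\qquad t[f_1]=hg_0,\qquad\text{where}\quad
h(x)=\frac{x^{z+z'}e^{-x}}{\Ga(z)\Ga(z')}\,.
$$
Consequently, the jump of $N(\,\cdot\,,v)$ at $x>0$ is $(v-x)K(x,v)$,
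where
$$
K(x,y)=h(x)\,\frac{g_1(x)g_0(y)-g_0(x)g_1(y)}{y-x}\,. \tag2.3
$$
This function is holomorphic for $x,y\notin(-\infty,0]$. After
multiplication by $(h(y)/h(x))^{1/2}$, which leaves its principal minors
unchanged, it is the Whittaker kernel of \cite{B}.

Let $\Cal A$ be the algebra of holomorphic functions $\phi$ on
$\C\setminus\R$ with the following properties:

$\bullet$ $\phi$ extends continuously to $\R^*$ from either side, and
$[\phi]$ decays exponentially at $\pm\infty$;

$\bullet$ $u^k\phi(u)$ is bounded near 0 for some $k$;

$\bullet$ as $u\to\infty$, uniformly in $\arg u$, the function $\phi$
has an asymptotic expansion which is a Laurent series in $u^{-1}$.

By the facts above, $\Cal A$ contains the polynomials and
$f_0,f_1,g_0,g_1$. It also contains $g_0',g_1'$, since the estimates hold
in larger sectors and so can be differentiated. We apply $\Res$ to
functions through their expansions. If $F$ is a finite sum of products
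$\phi_1(u_1)\cdots\phi_n(u_n)$ with $\phi_i\in\Cal A$, then $[F]$ denotes
its jump in all the variables.

\proclaim{Lemma 2.1} {\rm(a)} If $\phi\in\Cal A$ and $u^k\phi$ is
bounded near $0$, then $\Res u^k\phi=\int_{\R}x^k[\phi](x)dx$.

{\rm(b)} Let $F$ be as above, and let $\nu$ be a signed Radon measure on
$(\R^*)^n$. Assume that, for some $k$ and $\ep>0$, the function
$\prod|x_i|^ke^{\ep|x_i|}$ is $|\nu|$--integrable and $\int Pd\nu=\Res PF$
for all polynomials $P$ divisible by $(x_1\cdots x_n)^k$. Then $\nu$ has
density $[F]$.

{\rm(c)} A function in $\Cal A$ is determined by its expansion.
\endproclaim

\demo{Proof} (a) Cauchy's theorem for two half--discs gives
$$
\frac1{2\pi i}\oint_{|u|=r}u^k\phi(u)du=\int_{-r}^rx^k[\phi](x)dx.
$$
Let $r\to\infty$.

(b) Take a large $l\ge k$. By (a), the finite measure
$(x_1\cdots x_n)^l(\nu-[F]dx)$ has zero moments. It has an exponential
moment, so its Fourier transform is analytic in a neighborhood of $\R^n$
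and therefore vanishes.

(c) If the expansion of $\phi$ is zero, then $[\phi]=0$ by (b) with
$\nu=0$. So $\phi$ is holomorphic on $\C\setminus\{0\}$ with at most
poles at 0 and $\infty$. It is then a Laurent polynomial and equals its
expansion. \qed
\enddemo

In particular, $N(u,u)=1$ holds as an identity of functions.

\proclaim{Theorem 2.2 {\rm(\cite{B}, Theorem 3.3.4)}} The correlation
functions of the lifted process are $\det[K(x_i,x_j)]_{i,j=1}^n$.
\endproclaim

\demo{Proof} The measure $\mu$ is supported by $[-\ga,\ga]$, and
$\int|x|\,|\mu|(dx)\le\ga$. Since $\E e^{\ga/2}<\infty$, all the measures
below satisfy the integrability condition of Lemma 2.1(b).

{\it Step\/} 1 (distinct points). By \tht{1.4} and Proposition 1.1,
$F=D\det\E M$ is a finite sum of products of functions from $\Cal A$. By
Proposition 1.2 and Lemma 2.1(b), the measure $D\cdot\E\mu^{\otimes n}$
has density $[F]$. In each term of $F$, the only factor that jumps as
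$u_i$ crosses $\R_+$ is the single factor $f_0(u_i)$ or $f_1(u_i)$ coming
from row $i$. So on $\R_+^n$ we get $[F]$ by replacing $N(u_i,v)$ with
$(v-x_i)K(x_i,v)$ in \tht{1.4}. That is, $[F]=D\det[K(x_i,x_j)]$.

On the part of $\R_+^n$ where $D\ne0$, the measure $\E\mu^{\otimes n}$ is
the $n$th correlation measure. It remains to show that the correlation
measures do not charge the set $D=0$, that is, that there are no
multiple points.

{\it Step\/} 2 (no multiple points). Let
$\nu=\E\mu^{\otimes2}-(\E\mu)^{\otimes2}$. We find the diagonal part of
$\nu$ by computing a marginal. Write
$N(u,v)N(v,u)=\sum_a\phi_a(u)\psi_a(v)$ with $\phi_a,\psi_a\in\Cal A$, fix
$k\ge2$ such that all the $u^k\phi_a$ are bounded near 0, and for $y>0$
set
$$
F_y(u)=\sum_a\frac{\phi_a(u)[\psi_a](y)}{(u-y)^2}
=\frac{N(u,y)K(y,u)}{u-y}\,.
$$
By \tht{1.6} and Lemma 2.1(b), applied to $(x-y)^2\nu$, the measure $\nu$
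has density $[F_y](x)$ on the set $y>0$, $x\in\R^*\setminus\{y\}$.

Next multiply the formal identity \tht{1.6} by $u^k(u-v)^{-2}$, expanded
in powers of $v/u$, and take the coefficient of $u^{-1}$. We get
$$
\Cov(\bp_k,G(v))=\sum_a\pi_a(v)\psi_a(v)-kv^{k-1},\qquad
\pi_a(v)=\Res_u\frac{u^k\phi_a(u)}{(u-v)^2}\,,
$$
where the $\pi_a$ are polynomials. The projection of $x^k\nu(dx,dy)$ to
the $y$--axis has moments $\Cov(\bp_k,\bp_l)$, $l\ge2$. By Lemma 2.1(b),
its density at $y>0$ is
$$
\sum_a\pi_a(y)[\psi_a](y)=\Res u^kF_y(u)
=y^kK(y,y)+\int_{\R}x^k[F_y](x)dx.
$$
The last equality is Lemma 2.1(a) for $F_y(u)-K(y,y)/(u-y)$. This
function lies in $\Cal A$, because $N(\,\cdot\,,y)$ continues
analytically across $y$ from either side and $N(y\pm i0,y)=1$.

The last integral is exactly the contribution of $x\ne y$. So the
diagonal part of $\nu$ over $\R_+$ is $K(y,y)dy$. By step 1 with $n=1$,
this is also $\E\mu(dy)$; in particular, $\E\mu$ has no atoms. Hence
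$$
\E\sum_{y>0}\mu(\{y\})^2\,\de_y=\E\sum_{y>0}\mu(\{y\})\,\de_y\,,
$$
and all multiplicities equal 1 almost surely. \qed
\enddemo

\subhead 3. Asymptotics at the origin \endsubhead
Set
$$
C=\frac{(z-z')\sin\pi z\cdot\sin\pi z'}{\pi\sin\pi(z-z')}\,,\qquad
K_0(x,y)=C\,\frac{(x/y)^z-(x/y)^{z'}}{(z-z')(x-y)}\,,
$$
with the limit values for $z=z'$ or $x=y$. In both series $C>0$. For $w$
in the sector $V=\{w\ne0:|\arg w|\le3\pi/4\}$, set
$$
K_w(x,y)=we^{wx}K(wx,wy).
$$

\proclaim{Proposition 3.1} Uniformly for $x,y$ in a compact subset of
$\R_+$, the function $K_w(x,y)$ grows at most polynomially as
$w\to\infty$ in $V$, and tends to $K_0(x,y)$ as $w\to0$ in $V$.
\endproclaim

\demo{Proof} By the maximum principle on a small circle $|y-x|=\ep$, it
suffices to prove both claims after multiplication by $y-x$, allowing $y$
to be complex and close to the compact set. We have
$$
(y-x)K_w(x,y)=\frac{(wx)^{z+z'}}{\Ga(z)\Ga(z')}
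\big(g_1(wx)g_0(wy)-g_0(wx)g_1(wy)\big). \tag3.1
$$
The first claim follows, since $g_0,g_1$ are bounded at infinity.

Let $z\ne z'$, $c=\Ga(z-z')/\Ga(1-z')$ and $c'=\Ga(z'-z)/\Ga(1-z)$. By
\tht{2.1}, as $x\to0$,
$$
g_1(x)\approx c\,x^{-z}+c'x^{-z'},\qquad
g_0(x)\approx-z'c\,x^{-z}-zc'x^{-z'},
$$
where each term carries a factor $1+O(x)$. In \tht{3.1} the leading terms
with $c^2$ cancel, and so do those with $(c')^2$. We are left with
$$
\frac{cc'(z-z')}{\Ga(z)\Ga(z')}\big((x/y)^z-(x/y)^{z'}\big)
+O\big(|w|^{1-|\Re(z-z')|}\big).
$$
By the reflection formula for $\Ga$, the first fraction is $-C/(z-z')$.
So the main term is $(y-x)K_0(x,y)$, and the error tends to 0.

This computation is valid, with a uniform error $O(|w|^{1/2})$, for all
complex $z'$ on the circle $|z'-z|=1/2$. Both $K_w$ and $K_0$ are
holomorphic in $z'$ in the closed disc, so the maximum principle gives
the case $z'=z$. \qed
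\enddemo

Write $x\in\R_+^n$ as $r\theta$, where $r=|x|=x_1+\dots+x_n$ and $\theta$
lies in $\Sigma=\{\theta\in\R_+^n:|\theta|=1\}$. We take densities with
respect to $\prod dx_i/x_i$. This measure factors as $(dr/r)\,d\theta$,
with a locally finite measure $d\theta$ on $\Sigma$. Set
$$
\wtR_n(x)=x_1\cdots x_n\det[K(x_i,x_j)],\qquad
R_n^0(x)=x_1\cdots x_n\det[K_0(x_i,x_j)].
$$
Then $\wtR_n$ is the density of the $n$th lifted correlation measure, and
$R_n^0$ is homogeneous of degree 0. Since
$\wtR_n(w\theta)=e^{-w}\theta_1\cdots\theta_n\det[K_w(\theta_i,\theta_j)]$,
Proposition 3.1 gives, for some integer $l\ge0$,
$$
|\wtR_n(w\theta)|\le\const\cdot(1+|w|)^l|e^{-w}|,\qquad
\lim_{w\to0}\wtR_n(w\theta)=R_n^0(\theta), \tag3.2
$$
for $w\in V$, uniformly on compact subsets of $\Sigma$.

This is all that is needed to undo the lifting. Let $\Cal H\subset V$ be
the contour formed by the two rays $1+se^{\pm3\pi i/4}$, $s\ge0$,
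oriented upwards.

\proclaim{Proposition 3.2} On the set $|x|<1$, the $n$th correlation
measure of $\PPz^+$ has the continuous density
$$
R_n(x)=\frac{\Ga(t)}{2\pi i}\int_{\Cal H}e^ww^{-t}\wtR_n(wx)\,dw.
\tag3.3
$$
As $r\to0$, $R_n(r\theta)\to R_n^0(\theta)$ uniformly on compact subsets
of $\Sigma$.
\endproclaim

\demo{Proof} Fix a compact $T\subset\Sigma$. Restrict the correlation
measure of $\PPz^+$ to $\theta\in T$, and let $\varkappa$ be its image
under $x\mapsto v=1/|x|$. Lifting preserves $\theta$ and replaces $|x|$
by $r=\ga/v$, whose law is $(rv)^te^{-rv}\Ga(t)^{-1}dr/r$. Hence
$$
\int e^{-wv}v^t\varkappa(dv)=L(w),\qquad\text{where}\quad
L(w)=\Ga(t)w^{-t}\int_T\wtR_n(w\theta)\,d\theta,
$$
for almost all $w>0$. The left side therefore converges for $\Re w>0$,
and the equality holds there by analyticity.

Let $k=l+2$. For real $a$, the integral of $e^{wa}w^{-k}/2\pi i$ over
$\Re w=1$ is $a_+^{k-1}/(k-1)!$. By Fubini's theorem,
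$$
\int\frac{(v-s)_+^{k-1}}{(k-1)!}\,s^t\varkappa(ds)
=\frac1{2\pi i}\int_{\Re w=1}e^{wv}L(w)w^{-k}dw.
$$
Let $v>1$. By \tht{3.2}, between the line and $\Cal H$ the integrand is
$O(|w|^{-2}e^{(v-1)\Re w})$, so we may move the line to $\Cal H$. There
the integrand decays exponentially. Differentiating $k$ times in $v$, on
the left in the sense of distributions, we get
$$
v^t\varkappa(dv)=\frac{dv}{2\pi i}\int_{\Cal H}e^{wv}L(w)\,dw,
\qquad v>1.
$$
Substitute $w/v$ for $w$. The new contour $v\Cal H$ is a horizontal
translate of $\Cal H$, and by \tht{3.2} it may be moved back. The result
is $\varkappa(dv)=(dv/v)\int_TR_n(\theta/v)\,d\theta$. Since $T$ is
arbitrary, $R_n$ is the required density.

For $x=r\theta$ with $\theta\in T$ and $r\le1-\ep$, the integrand of
\tht{3.3} is bounded by $\const\cdot(1+|w|)^le^{\ep\Re w}$. Continuity
and the limit now follow from dominated convergence, \tht{3.2}, and
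Hankel's formula $\frac1{2\pi i}\int_{\Cal H}e^ww^{-t}dw=1/\Ga(t)$. \qed
\enddemo

\example{Remark 3.3} The lifted Poisson--Dirichlet process has
$\wtR_n(x)=t^ne^{-|x|}$. For it, \tht{3.3} gives
$R_n(x)=t^n(1-|x|)^{t-1}$, in agreement with Watterson's formula as quoted
in \cite{BO1}, section 3.
\endexample

\subhead 4. The tail process \endsubhead
We use the definition of \cite{BO1}, section 3. For a process $Q$ on
$\R_+$ and $0<x\le1$, let $\xi(x)$ be the mean number of points in
$[x,1]$. Let $\whQ_\tau$ be the image of the restriction of $Q$ to $(0,1]$
under $x\mapsto\xi(x)-\tau$. A process on $\R$ is the {\it tail process\/}
of $Q$ if each of its correlation functions is the limit, uniformly on
compact sets, of that of $\whQ_\tau$ as $\tau\to+\infty$.

\proclaim{Theorem 4.1 {\rm(\cite{BO1}, Theorem 3.2)}} Let $Q$ be either
$\PPz^+$ or its lifting. Then $Q$ has a tail process, with correlation
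functions $\det[\Cal K(\xi_i,\xi_j)]$. The kernel is the same for both
choices of $Q$. With
$$
B=\frac1{2C}=\frac{\pi\sin\pi(z-z')}{2(z-z')\sin\pi z\cdot\sin\pi z'}>0,
$$
it is given as follows.

$\bullet$ If $z'=\bar z\notin\R$, then
$$
\Cal K(\xi,\eta)=\frac{B\sin A(\xi-\eta)}{A\sh B(\xi-\eta)}\,,
\qquad A=\pm i(z-z')B.
$$

$\bullet$ If $z,z'$ are real and distinct, then
$$
\Cal K(\xi,\eta)=\frac{B\sh A(\xi-\eta)}{A\sh B(\xi-\eta)}\,,
\qquad A=\pm(z-z')B.
$$

$\bullet$ If $z=z'$, then
$$
\Cal K(\xi,\eta)=\frac{B(\xi-\eta)}{\sh B(\xi-\eta)}\,,
\qquad B=\frac{\pi^2}{2\sin^2\pi z}\,.
$$
\endproclaim

\demo{Proof} We treat $\PPz^+$ by means of Proposition 3.2. For the
lifting, replace $R_n$ by $\wtR_n$ and use \tht{3.2}.

As $x\to0$, we have $-d\xi/d\ln x=R_1(x)\to C$. Let $\xi_1,\dots,\xi_n$
range over a compact set, and for large $\tau$ define $x_i$ by
$\xi(x_i)=\tau+\xi_i$. Then, uniformly,
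$$
x_i\to0,\qquad \ln(x_i/x_j)\to-(\xi_i-\xi_j)/C.
$$
In particular, $x/|x|$ stays in a compact subset of $\Sigma$. So the $n$th
correlation function of $\whQ_\tau$ converges uniformly:
$$
\frac{R_n(x_1,\dots,x_n)}{R_1(x_1)\cdots R_1(x_n)}\,\to\,
C^{-n}R_n^0(e^{-\xi_1/C},\dots,e^{-\xi_n/C}).
$$
For $x=e^{-\xi/C}$ and $y=e^{-\eta/C}$,
$$
\frac{\sqrt{xy}}C\,K_0(x,y)=\Big(\frac xy\Big)^{\frac{z+z'}2}\,
\frac{\sh\big((z-z')B(\xi-\eta)\big)}{(z-z')\sh B(\xi-\eta)}\,.
$$
The power of $x/y$ drops out of determinants, and the last fraction is
$\Cal K(\xi,\eta)$ in all three cases.

Finally, the limit functions do belong to a point process. Each moment of
the number of points of $\whQ_\tau$ in a bounded interval stays bounded
as $\tau\to+\infty$. So the laws of $\whQ_\tau$ have a weak limit point,
and by uniform integrability it has these correlation functions. \qed
\enddemo

\subhead 5. The law of large numbers \endsubhead
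The second result of \cite{BO1} also follows. As in that paper, we use
Kingman's subsequence argument (\cite{K}, section 4.2).

\proclaim{Theorem 5.1 {\rm(\cite{BO1}, Theorem 5.1)}} Almost surely with
respect to $\Pz$,
$$
\lim_{j\to\infty}\al_j^{1/j}=\lim_{j\to\infty}\be_j^{1/j}=e^{-1/C}.
$$
\endproclaim

\demo{Proof} Let $\Cal N_\tau$ count the lifted points in $[e^{-\tau},1]$.
By \tht{3.2}, $\E\Cal N_\tau\sim C\tau$. Since
$\{\bar z,\bar z'\}=\{z,z'\}$, the functions $h,g_0,g_1$ are real on
$\R_+$, and \tht{2.3} shows that $K(x,y)K(y,x)\ge0$. Hence
$$
\Var\Cal N_\tau=\E\Cal N_\tau
-\int_{e^{-\tau}}^1\int_{e^{-\tau}}^1K(x,y)K(y,x)\,dx\,dy
\le\E\Cal N_\tau.
$$
Chebyshev's inequality and the Borel--Cantelli lemma give
$\Cal N_\tau/\tau\to C$ almost surely along $\tau=k^2$, and monotonicity
extends this to all $\tau$. Only finitely many points exceed 1, so taking
$\tau=-\ln(\ga\al_j)$ yields $-j^{-1}\ln\al_j\to1/C$.

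Interchanging $\al$ and $\be$ multiplies $\bp_k$ by $(-1)^{k-1}$ and so
transposes $\la$ in $s_\la$. By \tht{1.1}, this replaces $(z,z')$ by
$(-z,-z')$, which does not change $C$. \qed
\enddemo

\subhead 6. Comparison with earlier proofs \endsubhead
The original proof solves the moment problem for $\Pz$ by the
Murnaghan--Nakayama rule and a calculus of distributions (\cite{B},
Chapter 1). It writes the $n$th correlation function of $\PPz^+$ as a
$2n$--fold integral and then through Lauricella functions (Chapter 2).
These are continued analytically and expanded at the origin (sections
4.2--4.3). None of those steps occurs above.

For the lifted process, \cite{BO2} passes through a lattice process with
a Gauss hypergeometric kernel and a scaling limit. The closest work is
\cite{BOS}. From it we have taken the commutation of $\E$ with the
determinant, the average $N(u,v)$, and the description of the kernel as
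a jump of that average. Formulas of the type \tht{1.5} and \tht{1.6} are
known for traces of resolvents in matrix models, see \cite{BE}. The
economy here has two sources. We put $v_j=u_j$ from the start, so that a
conjugation removes the products $H(u_i)$. We also multiply by $D$, so
that the variables separate. As a result, only polynomials in the
$\bp_k$ are averaged, and the passage from divergent series to functions
is the one--variable Lemma 2.1(a).

That lifting can in principle be inverted by the Laplace transform is
remarked in \cite{BO1}, section 2. The same relation is standard for
fixed trace ensembles, see for instance \cite{LZ}, and transferring
asymptotics along a Hankel contour is a classical device, see \cite{FO}.
What makes it work here is that \tht{3.2} holds in a sector wider than a
half--plane. It also explains why $\PPz^+$ and its lifting have the same
tail: formula \tht{3.3} averages over complex dilations with total weight
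1, and $R_n^0$ is dilation invariant.

\Refs
\widestnumber\key{BOS}

\ref\key BE \by M.~Berg\`ere and B.~Eynard
\paper Determinantal formulae and loop equations
\paperinfo arXiv:0901.3273 \endref

\ref\key B \by A.~Borodin
\paper Point processes and the infinite symmetric group. Part II: Higher
correlation functions \paperinfo arXiv:math/9804087 \endref

\ref\key BO1 \by A.~Borodin and G.~Olshanski
\paper Point processes and the infinite symmetric group. Part III:
Fermion point processes \paperinfo arXiv:math/9804088 \endref

\ref\key BO2 \by A.~Borodin and G.~Olshanski
\paper Distributions on partitions, point processes, and the
hypergeometric kernel
\jour Comm. Math. Phys. \vol 211 \yr 2000 \pages 335--358 \endref

\ref\key BOS \by A.~Borodin, G.~Olshanski and E.~Strahov
\paper Giambelli compatible point processes
\jour Adv. in Appl. Math. \vol 37 \yr 2006 \pages 209--248 \endref

\ref\key FO \by P.~Flajolet and A.~Odlyzko
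\paper Singularity analysis of generating functions
\jour SIAM J. Discrete Math. \vol 3 \yr 1990 \pages 216--240 \endref

\ref\key K \by J.~F.~C.~Kingman \book Poisson processes
\publ Oxford University Press \yr 1993 \endref

\ref\key LZ \by D.-Z.~Liu and D.-S.~Zhou
\paper Local statistical properties of Schmidt eigenvalues of bipartite
entanglement for a random pure state \paperinfo arXiv:0912.3999 \endref

\ref\key M \by I.~G.~Macdonald
\book Symmetric functions and Hall polynomials \bookinfo 2nd edition
\publ Oxford University Press \yr 1995 \endref

\ref\key N \by F.~W.~J.~Olver et al. (eds.)
\book NIST handbook of mathematical functions
\publ Cambridge University Press \yr 2010 \endref

\ref\key O \by G.~Olshanski
\paper Point processes and the infinite symmetric group. Part I: The
general formalism and the density function
\paperinfo arXiv:math/9804086 \endref

\endRefs
\enddocument
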